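\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ppn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}

\title{Capacity of Multilayer Ising Networks}
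\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We estimate sharply the storage capacity of fully connected sign networks with $\pm1$ weights, as the input dimension $N$ grows. A network with one hidden layer of $K$ units stores $(K-\frac12\log_2K+O(1))N$ random patterns. If $K$ is large and a sufficiently wide second hidden layer is added, there is a sharp threshold at $KN$ patterns, which is exactly one bit per synapse. Thus hidden layers close the gap between the capacity $0.833$ of the Ising perceptron and the information-theoretic limit. The proofs use no numerical hypothesis or computer assistance.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The storage problem asks how many random input-output pairs a neural network can memorize. We study it for layered networks with binary synapses. Fix a depth $L\ge1$ and odd widths $K_1,\ldots,K_L$ with $K_L=1$, and write $K=K_1$. An \textbf{Ising network} is a tuple $\mathbf W=(W_1,\ldots,W_L)$ of matrices with $\pm1$ entries, where $W_1$ is $K\times N$ and $W_\ell$ is $K_\ell\times K_{\ell-1}$ for $\ell\ge2$. It computes
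\[
f_{\mathbf W}(g)=\sgn\big(W_L\cdots\sgn(W_2\sgn(W_1g))\big),\qquad g\in\R^N,
\]
with $\sgn$ applied to each coordinate. The widths are odd so that ties do not occur. Given independent patterns $g^1,g^2,\ldots\sim\cN(0,I_N)$, let
\[
S_N^M=\{\mathbf W: f_{\mathbf W}(g^a)=1\ \text{ for all }1\le a\le M\},
\]
and let $M_N$ be the largest $M$ for which this set is nonempty. Since $f_{\mathbf W}$ is odd, prescribing random labels would give the same problem. The network has $KN+O(1)$ weights, so its \textbf{capacity} per synapse is asymptotically $M_N/(KN)$. A fixed network stores each pattern with probability $1/2$. Hence $\E|S_N^M|=2^{KN-M+O(1)}$, and with high probability
\begin{equation}\label{eq:shannon}
M_N/N\le K+o_N(1).
\end{equation}
This is the information-theoretic limit of one bit per synapse.

The case $L=1$ is the Ising perceptron, which does not reach this limit. Krauth and M\'ezard \cite{KM89} predicted that its capacity is $\alpha_\star\approx0.833$. Ding and Sun \cite{DS} proved the lower bound and Huang \cite{Hua24} the upper bound, each under a numerical condition, and Shmalo \cite{Shm26} verified these conditions. The case $L=2$ is the fully connected Ising \textbf{committee machine}. Our first result locates its capacity per synapse to within $O(1/K)$.

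\begin{thm}\label{thm:two}
There is an absolute constant $C$ such that for $L=2$ and every odd $K$, with high probability,
\[
K-\tfrac12\log_2K-C\ \le\ M_N/N\ \le\ K-\tfrac12\log_2K+C.
\]
The lower bound also holds for every $L\ge3$, whatever the other widths.
\end{thm}

So of the $K$ bits attached to each input coordinate, all but $\frac12\log_2K+O(1)$ are available for storage. Our second result shows that another hidden layer removes this loss entirely.

\begin{thm}\label{thm:deep}
There is an absolute constant $K_\star$ such that if $L\ge3$, $K\ge K_\star$ and $K_2\ge3K^2$, then $M_N/N\to K$ in probability.
\end{thm}

To our knowledge, these are the first sharp capacity estimates for fully connected Ising networks with a hidden layer. The proofs also count the solutions below capacity; see Remark~\ref{rmk:entropy}. We do not identify the bounded term in Theorem~\ref{thm:two} or prove that it converges, and we do not compute $K_\star$.

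\subsection{Related work}

Multilayer networks were studied by the replica method soon after the perceptron \cite{BK91,BHS92,EKTVZ92}. For binary weights, the best known predictions concern \emph{tree-like} networks, whose hidden units read disjoint inputs. Barkai, Hansel and Sompolinsky \cite{BHS92} predicted capacity $0.92$ for the tree-like committee machine with $K=3$, and $0.95$ as $K\to\infty$. Barkai and Kanter \cite{BK91} predicted capacity $1$ for the tree-like parity machine. For fully connected machines with continuous weights, replica calculations find that the hidden units anticorrelate, an effect called \textbf{division of labor} \cite{BHS92,EKTVZ92,NO24}. Our lower bound for $L=2$ imposes an exact form of this effect.

Rigorous work on multilayer storage has mostly concerned real weights. It includes the constructions of \cite{Bau88,Ver20} and the upper bounds of \cite{MD89,Sto23}. For binary weights, the closest result we know is that of Harel et al.\ \cite{HHV24}. They build threshold networks that memorize with a nearly optimal number of binary weights, using a large constant depth, biases, and a specially designed architecture.

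For a single layer, much more is known. The symmetric binary perceptron is accessible to the moment method \cite{APZ19,PX21,ALS21}. Variational formulas for the free energy of the Ising perceptron were obtained recently; see \cite{Ope26,CM26}. Our proofs do not use these results.

\subsection{Notation}

The architecture is fixed as $N\to\infty$, and ``with high probability'' refers to this limit. Outside \S\ref{subsec:second}, the symbols $C,c$ and the constants in $O(\cdot)$ are absolute in estimates that do not involve $N$. We write $o_K(1)$ for a quantity vanishing as $K\to\infty$, uniformly in everything else. The norm $\|\cdot\|$ is the Euclidean norm on vectors and tensors and the $L^2$ norm on random variables. Matrix norms are $\|\cdot\|_\op$ and $\|\cdot\|_F$. We write $\Ent$ for Shannon entropy in nats, and $\log^+t=\log\max(t,1)$.

\section{Further background and proof outline}

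\subsection{The linear component}

Two networks both store a given pattern with probability $\frac14(1+\E f_{\mathbf W}(g)f_{\mathbf W'}(g))$. The first term in the Hermite expansion of this correlation is $\la\mu_{\mathbf W},\mu_{\mathbf W'}\ra$, where
\[
\mu_{\mathbf W}=\E[f_{\mathbf W}(g)\,g].
\]
This term is linear in the overlaps of the two networks, while the entropy cost of a small overlap is quadratic. It therefore defeats the plain second moment method. In the perceptron, $\mu_{\mathbf W}$ is a fixed multiple of the weight vector, and \cite{DS,Hua24} handle it by conditioning on a proxy for the barycenter of the solutions.

With a hidden layer, $\mu_{\mathbf W}$ is a linear combination of the rows of $W_1$, and it can vanish. For a majority of equiangular units the coefficients are equal, so it suffices that each column sum to zero. This costs $\frac12\log_2K+O(1)$ bits per column. With a second hidden layer, the network can instead compute the parity of $K$ orthogonal units, which has no linear component, at no cost. The idea of choosing an ensemble in which the linear term vanishes goes back to Achlioptas and Peres \cite{AP04}.

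\subsection{Second moment under symmetry}

In both ensembles the quadratic Hermite term vanishes too. We will find that the ratio of the second moment to the squared first moment tends to $1$, which gives a solution with high probability.

The difficulty is that the overlap of two networks is a matrix $R$ of size about $K\times K$, over which we must optimize globally. A central limit theorem approximates the output correlation of two majorities with additive error $K^{-c}$. But there are about $K$ patterns per input coordinate. So this error is too large both near $R=0$ and near the overlaps of identical networks.

We repair both ends by using a symmetry group that acts irreducibly. Near $R=0$, Lemma~\ref{lem:sym} turns any symmetric $L^2$ approximation of the output into an estimate of the correlation with small \emph{relative} error. At the other end, Lemma~\ref{lem:amp} composes random conjugates of $R$ until it reaches an overlap where the crude estimate applies.

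\subsection{The price of cancellation}

For the upper bound in Theorem~\ref{thm:two}, we restrict the first moment to the event that $\sum_ag^a$ has typical length. This is a simple form of the conditioning used for the perceptron \cite{KR98,DS,Hua24}. It penalizes a network by $\exp(-cM\|\mu_{\mathbf W}\|^2)$. A local limit theorem shows that most coefficients of $\mu_{\mathbf W}$ are at least $c/\sqrt K$. The Littlewood--Offord inequality then shows that no form of cancellation is substantially cheaper than balancing the columns.

\section{Formal statement of results}

In this section we state four propositions and deduce the theorems from them. Except in that deduction, $K$ is assumed larger than an absolute constant.

\subsection{Two symmetric ensembles}

We treat the following cases in parallel.
\begin{itemize}
\item[(Maj)] $n=K-1$, $\Omega=\{\sigma\in\{\pm1\}^n:\sum_k\sigma_k=0\}$, $V=\one^\perp\subseteq\R^n$, $\cG$ is the group of permutation matrices, and $F_\pm(z)=\sgn(\sum_{k\le n}\sgn z_k\pm1)$.
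\item[(Par)] $n=K$, $\Omega=\{\pm1\}^n$, $V=\R^n$, $\cG$ is the group of signed permutation matrices, and $F_+(z)=F_-(z)=\prod_{k\le n}\sgn z_k$.
\end{itemize}
The term $\pm1$ in (Maj) will be the vote of the $K$-th hidden unit. Let $D=\dim V$ and let $P$ be the projection onto $V$. In both cases a uniform $\sigma\in\Omega$ satisfies $\E\sigma=0$ and $\E\sigma\sigma^\top=\frac nDP$. Also, the only operators on $V$ that commute with $\cG$ are scalars.

An \textbf{overlap} is a matrix $R$ with $R=PRP$ and $\|R\|_\op\le1$. An \textbf{$R$-pair} is a jointly gaussian pair $(z,z')$ with marginals $\cN(0,P)$ and $\E zz'^\top=R$. For such a pair, set
\begin{gather*}
x(R)=\|R\|_F^2/D\in[0,1],\qquad p_\pm=\PP(F_\pm(z)=1),\\
\Lambda_\pm(R)=\frac{\PP(F_\pm(z)=F_\pm(z')=1)}{p_\pm^2},\qquad d_\pm(R)=\PP(F_\pm(z)\ne F_\pm(z')).
\end{gather*}
A coupling $\nu$ of two uniform elements $\sigma,\sigma'\in\Omega$ has overlap $R_\nu=\frac Dn\E\sigma\sigma'^\top$. Let $\cI(\nu)$ be its mutual information. The exponents of the first moment and of the normalized second moment are
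\[
\cS(\alpha)=\log|\Omega|+\frac\alpha2\log(p_+p_-),\qquad
\Phi_\alpha(\nu)=\frac\alpha2\sum_\pm\log^+\Lambda_\pm(R_\nu)-\cI(\nu).
\]
The condition we need is
\begin{equation}\label{eq:cond}
\text{there is $c_0=c_0(K,\alpha)>0$ such that }\ \Phi_\alpha(\nu)\le-c_0\,x(R_\nu)\ \text{ for all }\nu.
\end{equation}

\subsection{Main inputs}

Let $M=\lfloor\alpha N\rfloor$. Let $Z$ count the matrices $W\in\{\pm1\}^{K\times N}$ such that, for every $a\le M$, the signs $\sgn(Wg^a)$ have majority $1$ (in case (Maj)) or product $1$ (in case (Par)).

\begin{ppn}[Proved in \S\ref{sec:reduction}]\label{ppn:second}
If \eqref{eq:cond} holds, then $Z\ge\exp(N\cS(\alpha)-o(N))$ with high probability.
\end{ppn}

\begin{ppn}[Proved in \S\ref{sec:maj}]\label{ppn:maj}
In case (Maj), for $n/2\le\alpha\le n$,
\[
\cS(\alpha)=(K-\tfrac12\log_2K-\alpha)\log2+O(1).
\]
If moreover $\cS(\alpha)\ge1$, then \eqref{eq:cond} holds.
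\end{ppn}

\begin{ppn}[Proved in \S\ref{sec:par}]\label{ppn:par}
In case (Par), $\cS(\alpha)=(K-\alpha)\log2$, and \eqref{eq:cond} holds for $K/2\le\alpha<K$.
\end{ppn}

\begin{ppn}[Proved in \S\ref{sec:first}]\label{ppn:first}
In case (Maj), for an absolute constant $C$ and all $\alpha\ge K/2$, with high probability $Z\le2^{(K-\frac12\log_2K-\alpha+C)N}$.
\end{ppn}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
For bounded $K$ the claim follows from \eqref{eq:shannon} by enlarging $C$. When $L=2$, the output weights can be absorbed into the rows of $W_1$, so $|S_N^M|=2^KZ$ in case (Maj). Propositions~\ref{ppn:second} and \ref{ppn:maj} give the lower bound, and Proposition~\ref{ppn:first} gives the upper bound. A deeper network computes the majority of its first layer if all later weights equal $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deep}]
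By \eqref{eq:shannon} and Propositions~\ref{ppn:second} and \ref{ppn:par}, it suffices to show that the later layers can compute $\chi(\tau)=\prod_k\tau_k$ on $\{\pm1\}^K$. Let $a\in\{\pm1\}^K$ be uniform. Averaging first over $a_1$ shows that
\[
\E[\chi(a)\sgn\la a,\tau\ra]=\gamma\chi(\tau),\qquad
\gamma=(-1)^{(K-1)/2}\,2^{1-K}\binom{K-1}{(K-1)/2},
\]
and $\gamma^2\ge1/(2K)$. Take the rows of $W_2$ to be independent copies of $\sgn(\gamma)\chi(a)a$. By Hoeffding's inequality, the majority of the second layer differs from $\chi(\tau)$ with probability at most $e^{-K_2\gamma^2/2}\le e^{-3K/4}<2^{-K}$. So some $W_2$ works for all $\tau$. Set all later weights to $1$.
\end{proof}

\begin{rmk}\label{rmk:entropy}
The same propositions estimate $N^{-1}\log_2|S_N^{\lfloor\alpha N\rfloor}|$. For $L=2$ and $K/2\le\alpha\le K-\frac12\log_2K-C$, it equals $K-\frac12\log_2K-\alpha+O(1)$ with high probability. In the setting of Theorem~\ref{thm:deep}, it converges in probability to $K-\alpha$ for $K/2\le\alpha<K$.
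\end{rmk}

\section{Reduction to a variational problem}\label{sec:reduction}

We first collect the estimates common to both ensembles, and then prove Proposition~\ref{ppn:second}.

\subsection{Consequences of symmetry}

A function $f\in L^2(\cN(0,P))$ has a Hermite expansion whose degree $j$ coefficient is a symmetric tensor $f_j\in V^{\otimes j}$. We normalize these so that $\|f\|^2=\sum_j\|f_j\|^2$. For an $R$-pair,
\begin{equation}\label{eq:hermite}
\Cov(f(z),\tilde f(z'))=\sum_{j\ge1}\la f_j,R^{\otimes j}\tilde f_j\ra.
\end{equation}
Call $f$ \textbf{symmetric} if each $T\in\cG$ satisfies $f\circ T=f$ or $f\circ T=-f$. The functions $F_\pm$ are symmetric.

\begin{lem}\label{lem:sym}
If $f,\tilde f$ are symmetric, then
\[
|\Cov(f(z),\tilde f(z'))|\le x(R)\sum_{j\ge2}\|R\|_\op^{j-2}\|f_j\|\|\tilde f_j\|\le x(R)\|f\|\|\tilde f\|.
\]
Moreover, the Hermite coefficients of $F_\pm$ of degrees $1$ and $2$ vanish.
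\end{lem}

\begin{proof}
Flatten $f_j$ to a matrix $A$ whose rows are indexed by the first tensor factor. Then $AA^\top$ commutes with $\cG$, so it equals $\|f_j\|^2/D$ times the identity of $V$. For $j=1$ it has rank at most one, so $f_1=0$. For $j\ge2$, applying $R^\top$ to one factor of $f_j$ gives a tensor of squared norm $\tr(RR^\top AA^\top)=x(R)\|f_j\|^2$. The same holds for $R$ and $\tilde f_j$. In the $j$-th term of \eqref{eq:hermite}, move the first copy of $R$ onto $f_j$, apply the second to $\tilde f_j$, and bound the others in operator norm. This proves the inequality.

In case (Par), all coefficients of degree less than $K$ vanish. In case (Maj), the degree $2$ coefficient commutes with $\cG$ and so is scalar. Its trace is proportional to $\E[F_\pm(z)(\|z\|^2-D)]$. This is zero because $F_\pm(z)$ depends only on the direction of $z$.
\end{proof}

\begin{lem}\label{lem:amp}
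Let $d$ be either of $d_\pm$, and let $0<\delta_0\le1/2$. Suppose $d(R)\ge\theta$ whenever $x(R)\le1-\delta_0$. Then $d(R)\ge\theta\delta/(3\delta_0)$ whenever $\delta=1-x(R)\le\delta_0$.
\end{lem}

\begin{proof}
Assume $\delta>0$ and let $m=\lceil2\delta_0/\delta\rceil\le3\delta_0/\delta$. Let $R_i=T_iRT_i^{-1}$ for independent uniform $T_1,\ldots,T_m\in\cG$. Since $\E R_iR_i^\top=x(R)P$, we have
\[
\E\,x(R_1\cdots R_m)=x(R)^m\le e^{-2\delta_0}\le1-\delta_0.
\]
Fix a realization with $x(R_1\cdots R_m)\le1-\delta_0$. Take a gaussian Markov chain $z^0,\ldots,z^m$ in which $(z^{i-1},z^i)$ is an $R_i$-pair. Its endpoints form an $R_1\cdots R_m$-pair, and $d(R_i)=d(R)$ by symmetry. A union bound gives $\theta\le m\,d(R)$.
\end{proof}

\subsection{Entropy estimates}

Let $J(r)$ be $\log2$ minus the entropy of a random sign with mean $r$. Thus
\[
J(r)=\sum_{j\ge1}\frac{r^{2j}}{2j(2j-1)}.
\]
In particular $r^2/2\le J(r)\le r^2\log2$, and $J$ is an increasing convex function of $r^2$. Given $\nu$, write $R=R_\nu$, $x=x(R)$, $\delta=1-x$, and
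\[
r_k=\Big(\frac nD\sum_lR_{kl}^2\Big)^{1/2},\qquad \bar J=\frac1n\sum_kJ(r_k).
\]
The average of the $r_k^2$ is $x$, so $\bar J\ge x/2$.

\begin{lem}\label{lem:ent}
We have $r_k\le1$ and $\cI(\nu)\ge(1-o_K(1))n\bar J$. Moreover, $\Ent(\sigma\mid\sigma')\le n\delta\log(e/\delta)$.
\end{lem}

\begin{proof}
Let $m_k=\E[\sigma_k\mid\sigma']$, and let $v$ be the $k$-th row of $R$. Both $\E[m_k\la v,\sigma'\ra]$ and $\E\la v,\sigma'\ra^2$ equal $r_k^2$. Hence $r_k^2\le\E m_k^2\le1$, and $\E J(m_k)\ge J(r_k)$ by convexity. Subadditivity of entropy now gives
\[
\Ent(\sigma\mid\sigma')\le n(\log2-\bar J)\le n(\log2-J(\sqrt x))\le n\delta\log(e/\delta).
\]
In case (Par), the first of these inequalities also gives $\cI(\nu)\ge n\bar J$.

In case (Maj), it suffices to show the following, and apply it to the law of $\sigma$ given $\sigma'$. A law on $\Omega$ with mean $m$ has relative entropy at least $(1-o_K(1))\sum_kJ(m_k)$ with respect to the uniform law.

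Let $\mathrm{kl}(s,b)$ be the relative entropy between signs with means $s$ and $b$. Reveal the coordinates in an order $\pi$. By the chain rule and joint convexity, the relative entropy is at least
\[
\sum_k\mathrm{kl}(m_{\pi(k)},b_k),\qquad b_k=-\frac{\sum_{j<k}m_{\pi(j)}}{n-k+1}.
\]
We have $\mathrm{kl}(s,b)\ge J(s)-2|sb|$. For $|b|>1/2$ the right side is nonpositive. For $|b|\le1/2$ this follows from $\mathrm{kl}(s,b)=J(s)-s\tanh^{-1}b-\frac12\log(1-b^2)$. Now take $\pi$ uniform. Since $\sum_km_k=0$,
\[
\E b_k^2=\frac{(k-1)\|m\|^2}{n(n-1)(n-k+1)},\qquad\text{so}\qquad \E\|b\|^2\le\frac{1+\log n}{n-1}\|m\|^2.
\]
By Cauchy--Schwarz, the total loss is $o_K(1)\|m\|^2\le o_K(1)\sum_kJ(m_k)$.
\end{proof}

\begin{lem}\label{lem:top}
If $p_\pm\le0.6$ and $\alpha\ge n/2$, then
\[
\Phi_\alpha(\nu)\le-\cS(\alpha)+n\Big(\delta\log(e/\delta)-\tfrac14\min_\pm d_\pm(R)\Big).
\]
\end{lem}

\begin{proof}
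We have $\Lambda_\pm=(p_\pm-d_\pm/2)/p_\pm^2\le e^{-d_\pm/2}/p_\pm$. The right side is at least $1$, so $\log^+\Lambda_\pm\le-\log p_\pm-d_\pm/2$. Combine this with $\cI(\nu)=\log|\Omega|-\Ent(\sigma\mid\sigma')$ and Lemma~\ref{lem:ent}.
\end{proof}

\subsection{The second moment}\label{subsec:second}

In this subsection, constants may depend on $K$ and $\alpha$.

\begin{proof}[Proof of Proposition~\ref{ppn:second}]
Let $N'\le N$ be the largest multiple of $|\Omega|$, so $N-N'=O(1)$. Let $\cW$ consist of the $K\times N$ sign matrices of the following form. The upper left $n\times N'$ block has each element of $\Omega$ as a column equally often, and all other entries are $1$. Then $|\cW|=|\Omega|^NN^{-O(1)}$. Let $Z_0\le Z$ count the solutions in $\cW$.

Let $\cF$ be generated by the variables $\sum_{i\le N'}g^a_i$ and $(g_i^a)_{i>N'}$ for $a\le M$. Set
\[
\epsilon^a=\sgn\sum_{i\le N}g_i^a,\qquad b^a=(nN'/D)^{-1/2}\sum_{i>N'}g_i^a,\qquad F^a(z)=F_{\epsilon^a}(z+b^a\one).
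\]
For $W\in\cW$, multiply its block by the first $N'$ coordinates of $g^a$ and by $(nN'/D)^{-1/2}$, and call the result $z_W^a$. Then $W$ stores $g^a$ if and only if $F^a(z^a_W)=1$. The rows of the block sum to zero, so the family $(z_W^a)$ is independent of $\cF$. If the pairs of columns of the blocks of $W,W'$ have empirical law $\nu$, then $(z_W^a,z_{W'}^a)$ is an $R_\nu$-pair.

Condition on $\cF$. With high probability, $\max_a|b^a|\le N^{-2/5}$ and each sign occurs $M/2+O(N^{2/3})$ times among the $\epsilon^a$. We work on this event. The functions $F^a$ and $F_{\epsilon^a}$ agree unless some $|z_k|\le|b^a|$. Using the last assertion of Lemma~\ref{lem:sym}, we obtain
\begin{equation}\label{eq:pert}
\PP(F^a(z)\ne F_{\epsilon^a}(z)),\ \|F^a_1\|,\ \|F^a_2\|\ =\ O(N^{-2/5}).
\end{equation}
In particular $\E[Z_0\mid\cF]=\exp(N\cS(\alpha)+o(N))$.

Define $\Lambda^a$ like $\Lambda_\pm$, with $F^a$ in place of $F_\pm$. Let $\pi(\nu)$ be the probability that two independent uniform elements of $\cW$ have empirical law $\nu$. There are $N^{O(1)}$ possible $\nu$, and $\pi(\nu)\le N^{O(1)}e^{-N\cI(\nu)}$. We have
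\[
\frac{\E[Z_0^2\mid\cF]}{\E[Z_0\mid\cF]^2}=\sum_\nu\pi(\nu)\prod_{a\le M}\Lambda^a(R_\nu).
\]
Write $r=\|R_\nu\|_F$. By \eqref{eq:hermite} and \eqref{eq:pert}, for $r\le1$ the product is at most $\exp(O(N^{1/5}r+Nr^3))$. Also, \eqref{eq:cond} implies $\cI(\nu)\ge c_0r^2/D$. Fix a sufficiently small constant $r_0>0$ and split the sum into three parts.
\begin{itemize}
\item If $r\le N^{-3/8}$, the product is at most $1+o(1)$. These terms total at most $1+o(1)$.
\item If $N^{-3/8}<r\le r_0$, the product is at most $e^{N\cI(\nu)/2}$. Each such term is at most $N^{O(1)}\exp(-c_0N^{1/4}/(2D))$.
\item If $r>r_0$, then \eqref{eq:pert} bounds the term by $\exp(N\Phi_\alpha(\nu)+o(N))$. This is exponentially small by \eqref{eq:cond}.
\end{itemize}
The sum is thus $1+o(1)$, and Chebyshev's inequality gives $Z_0/\E[Z_0\mid\cF]\to1$ in probability.
\end{proof}

\section{Correlation of two majorities}\label{sec:maj}

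In this section we prove Proposition~\ref{ppn:maj}.

\subsection{Sums of correlated signs}

We use two limit theorems. In both, $v$ is a centered gaussian vector with unit variances and covariance $Q$.

\begin{lem}[Proved in Appendix~\ref{app}]\label{lem:clt}
Suppose $v$ has at most $2n$ coordinates and $\|Q\|_\op\le\kappa$. Given index sets $A_1,A_2$, let $H_j=n^{-1/2}\sum_{i\in A_j}\sgn v_i$. Let $G$ be a centered gaussian vector with the covariance of $H=(H_1,H_2)$. If the first and second partial derivatives of $\phi\in C^2(\R^2)$ are bounded by $B$, then
\[
|\E\phi(H)-\E\phi(G)|\le CB\kappa^{3/2}n^{-1/14}.
\]
\end{lem}

\begin{lem}[Proved in Appendix~\ref{app}]\label{lem:llt}
Suppose $v\in\R^n$, where $n$ is even and large, and $\|Q-I\|_F\le\log^3n$. Then
\[
\frac{c}{\sqrt{n+\one^\top Q\one}}\le\PP\Big(\sum_k\sgn v_k=0\Big)\le\frac{C}{\sqrt{n+\one^\top Q\one}}.
\]
\end{lem}

Let $\varsigma=\sqrt{1-2/\pi}$, and remove the linear part of the sign function by setting
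\[
\eta(t)=\frac{\sgn t-\sqrt{2/\pi}\,t}{\varsigma},\qquad \xi(r)=\frac{\arcsin r-r}{\pi/2-1}.
\]
Standard gaussians $A,A'$ with correlation $r$ satisfy $\E\sgn A\sgn A'=\frac2\pi\arcsin r$. Hence $\E\eta(A)\eta(A')=\xi(r)$ and $\E\eta(A)A'=0$. The power series of $\xi$ starts in degree $3$ and has nonnegative coefficients summing to $1$. In particular $|\xi(r)|\le|r|^3$, and
\begin{equation}\label{eq:decomp}
\sum_k\sgn v_k=\sqrt{2/\pi}\sum_kv_k+\varsigma\sum_k\eta(v_k),\qquad
\Big|\Big\|\sum_k\eta(v_k)\Big\|^2-\dim v\Big|\le\|Q-I\|_F^2,
\end{equation}
where the two sums on the right of the first identity are uncorrelated.

\begin{lem}\label{lem:calc}
For $r\in[0,1]$ we have $\xi(r)\log2\le J(r)$. For $t\in(0,1)$ we have $\frac2\pi\arcsin t<2^t-1$.
\end{lem}

\begin{proof}
Write $\xi(r)=\sum_{j\ge1}a_jr^{2j+1}$ and $J(r)/\log2=\sum_{j\ge1}b_jr^{2j}$. Both coefficient sequences sum to $1$, and $a_j$ is proportional to $4^{-j}\binom{2j}{j}/(2j+1)$. The ratio $a_j/b_j$ increases, since
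\[
\frac{a_{j+1}/b_{j+1}}{a_j/b_j}=\frac{(2j+1)^3}{(2j+3)(2j)(2j-1)}>1.
\]
So $a_j-b_j$ changes sign once, from negative to positive. This gives $\sum_ja_jr^{2j}\le\sum_jb_jr^{2j}$ and the first claim.

The function $q(t)=(2^t-1-t\log2)/t^2$ is convex, with $q'(1)=3\log2-2<1-\log2=q(1)$. Its tangent at $1$ shows that $q(t)\ge tq(1)$. Since $2/\pi<\log2$,
\[
\tfrac2\pi\arcsin t\le\tfrac2\pi t+(1-\tfrac2\pi)t^3<t\log2+(1-\log2)t^3\le2^t-1.\qedhere
\]
\end{proof}

\subsection{Global and local estimates}

Fix an overlap $R$ and write $x=x(R)$. Let $u,u'$ be jointly gaussian, each with law $\cN(0,I_n)$, such that $\E uu'^\top=R$. Then $(z,z')=(Pu,Pu')$ is an $R$-pair. The components of $u$ and $u'$ along $\one$ are independent of each other and of $(z,z')$. Averaging them out shows that the bound $x\|f\|\|\tilde f\|$ of Lemma~\ref{lem:sym} also applies to permutation-invariant functions of $u$ and $u'$.

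Let $F=F_\pm(z)$, for either sign, and
\[
H=\frac1{\sqrt n}\sum_k\sgn z_k,\qquad Y=\frac1{\sqrt n}\sum_k\eta(u_k).
\]
Primes denote the same functions of $u'$. Then
\[
\bar\xi:=\E YY'=\frac1n\sum_{k,l}\xi(R_{kl})\le x.
\]
Since $\sum_kz_k=0$, we have $H/\varsigma=n^{-1/2}\sum_k\eta(\sqrt{n/(n-1)}\,z_k)$. The correlation of $z_k$ with $u_k$ is $\sqrt{1-1/n}$. For $l\ne k$, its correlations with $u_l$ and $z_l$ are $O(1/n)$. Therefore
\begin{equation}\label{eq:HY}
\|H/\varsigma-Y\|^2=2-2\xi(\sqrt{1-1/n})+O(n^{-2})=O(n^{-1/2}).
\end{equation}

\begin{lem}\label{lem:global}
Uniformly in $R$, we have $\E FF'=\frac2\pi\arcsin\bar\xi+O(n^{-1/42})$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:clt} to the normalized coordinates of $(z,z')$, with $\kappa=4$. By \eqref{eq:HY}, the covariance of $(H,H')$ is within $O(n^{-1/4})$ of that of a gaussian pair with variances $\varsigma^2$ and correlation $\bar\xi$. By gaussian interpolation, using this pair for $G$ adds an error $O(Bn^{-1/4})$.

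Let $\upsilon=n^{-1/42}$. Take a smooth $\phi_0:\R\to[-1,1]$ that equals $\sgn$ outside $[-\upsilon,\upsilon]$ and whose first two derivatives are $O(\upsilon^{-2})$. Testing against a bump function gives $\PP(|H|\le\upsilon)=O(\upsilon)$, and $F=\phi_0(H)$ off this event. Testing against $\phi_0(s)\phi_0(t)$ finishes the proof.
\end{proof}

\begin{lem}\label{lem:local}
For each $\eps>0$ there is $x_0>0$ such that, for all large $n$ and $x\le x_0$,
\[
\Cov(F,F')\le\tfrac2\pi\bar\xi+\eps x.
\]
\end{lem}

\begin{proof}
We use the Wick product $\diamond$ of polynomials in gaussian variables, defined by adding the multi-indices of Hermite monomials. We need three standard properties \cite[Chapters 3--4]{Jan97}. It is the ordinary product for polynomials in independent variables. It commutes with the conditional expectation $\E[\,\cdot\mid u']$. Finally, $\|p\diamond q\|\le C'\|p\|\|q\|$, where $C'$ depends only on the degrees.

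Let $\hat\eta$ be a truncation of the Hermite series of $\eta$, rescaled to have norm $1$, and let $\hat Y=n^{-1/2}\sum_k\hat\eta(u_k)$. Then $\|Y-\hat Y\|=\|\eta-\hat\eta\|$ can be made arbitrarily small, and $\hat Y$ is asymptotically standard gaussian. By \eqref{eq:HY}, $F$ is then close to $\sgn\hat Y$ in $L^2$ for large $n$. In turn, $\sgn\hat Y$ is close to a finite sum $\sum_{m\text{ odd}}c_m\mathrm{He}_m(\hat Y)$, where the $\mathrm{He}_m$ are the monic Hermite polynomials and $c_1=\sqrt{2/\pi}$.

For fixed $\hat\eta$ and $m$, both $\mathrm{He}_m(\hat Y)$ and the Wick power $\hat Y^{\diamond m}$ are within $o_K(1)$ in $L^2$ of
\[
U_m=n^{-m/2}\sum_{k_1,\ldots,k_m\text{ distinct}}\hat\eta(u_{k_1})\cdots\hat\eta(u_{k_m}).
\]
For $\mathrm{He}_m(\hat Y)$ this is classical \cite{RV80}. It follows from $\hat YU_m=U_{m+1}+mU_{m-1}+o_K(1)$, which is the Hermite recurrence. For the Wick power, group the terms with a repeated index according to their set of indices. This gives $O(n^{m-1})$ orthogonal groups, each of norm $O(n^{-m/2})$, with constants depending on $\hat\eta$ and $m$.

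Thus, for large $n$,
\[
F=c_1Y+U+E,\qquad U=\sum_{3\le m\le m_0}c_m\hat Y^{\diamond m},\qquad\|E\|\le\eps/4,
\]
where $\hat\eta$ and $m_0$ depend only on $\eps$. All three terms are permutation-invariant. Since $\hat\eta$ has no Hermite terms of degree below $3$,
\[
\|\E[\hat Y\mid u']\|^2\le\frac1n\sum_{k,l}(RR^\top)_{kl}^2\le x.
\]
The properties of $\diamond$ then give $\|\E[U\mid u']\|\le C_\eps x^{3/2}$, and likewise with $u,u'$ exchanged. Now expand
\[
\Cov(F,F')=c_1^2\bar\xi+\Cov(U,F')+\Cov(c_1Y,U')+\Cov(E,F')+\Cov(c_1Y,E').
\]
The two terms with $U$ total at most $2C_\eps x^{3/2}$. By Lemma~\ref{lem:sym}, the two terms with $E$ total at most $\eps x/2$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Proposition~\ref{ppn:maj}]
Let $t=\PP(H=0)$. Lemma~\ref{lem:llt} with $Q=\frac n{n-1}P$ gives $t=O(n^{-1/2})$. Since $p_\pm=(1\pm t)/2$, we have $\frac12\log(p_+p_-)=-\log2+O(1/n)$. Stirling's formula for $|\Omega|$ now gives the estimate for $\cS(\alpha)$.

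Assume $\cS(\alpha)\ge1$ and fix $\nu$. We show that $\Phi_\alpha(\nu)\le-x/2$. Note that
\[
\Lambda_\pm=1+\frac{\Cov(F,F')}{4p_\pm^2}=1+(1+o_K(1))\Cov(F,F').
\]
The function $\xi(r)/r^2$ is increasing, so $\sum_l\xi(R_{kl})\le\xi(r_k)$. Lemma~\ref{lem:calc} therefore gives
\begin{equation}\label{eq:xiJ}
\bar\xi\le\bar J/\log2.
\end{equation}
Take $x_0$ from Lemma~\ref{lem:local} with $\eps=0.01$. Take an absolute $\delta_1>0$ such that $\sqrt\delta\ge16\,\delta\log(e/\delta)$ for $\delta\le\delta_1$.

\emph{Case 1: $x\le x_0$.} Use Lemma~\ref{lem:local}, \eqref{eq:xiJ}, the bound $x\le2\bar J$, and $2/(\pi\log2)<0.92$. They give $\log^+\Lambda_\pm\le0.95\bar J$. By Lemma~\ref{lem:ent} and $\alpha\le n$,
\[
\Phi_\alpha(\nu)\le-0.04\,n\bar J\le-0.02\,nx.
\]

\emph{Case 2: $x_0<x<1-\delta_1$.} Let $s=\min(x,\bar J/\log2)$. Then $\bar\xi\le s$ and $s\in[x_0/2,1-\delta_1]$. By Lemmas~\ref{lem:global} and \ref{lem:calc} and compactness of this interval,
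\[
\log^+\Lambda_\pm\le\log(1+\tfrac2\pi\arcsin s)+o_K(1)\le s\log2-c\le\bar J-c.
\]
Lemma~\ref{lem:ent} gives $\Phi_\alpha(\nu)\le-(c-o_K(1))n$.

\emph{Case 3: $\delta=1-x\le\delta_1$.} Let $\delta_0=n^{-1/42}$. For any overlap, Lemma~\ref{lem:global} and $\bar\xi\le x$ give
\[
d_\pm\ge\tfrac1\pi\arccos(1-\delta)-C\delta_0\ge\tfrac1\pi\sqrt{2\delta}-C\delta_0.
\]
So $d_\pm\ge\sqrt\delta/4$ whenever $\delta\ge\delta_0$. By Lemma~\ref{lem:amp}, $d_\pm\ge n^{1/84}\delta/12$ whenever $\delta\le\delta_0$. Together these give $d_\pm\ge4\delta\log(e/\delta)$ for $n^{-2}\le\delta\le\delta_1$. For $\delta<n^{-2}$ we have $n\delta\log(e/\delta)\le1/2$. In either case Lemma~\ref{lem:top} gives $\Phi_\alpha(\nu)\le-1/2$.
\end{proof}

\section{Correlation of two parities}\label{sec:par}

In this section we prove Proposition~\ref{ppn:par}. Let $\rho(R)=\E\prod_k\sgn(z_k)\sgn(z'_k)$ for an $R$-pair. Then $p_\pm=1/2$, $\Lambda_\pm=1+\rho$, and $d_\pm=(1-\rho)/2$. By \eqref{eq:hermite},
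\begin{equation}\label{eq:mono}
\rho(R)^2\le\rho(RR^\top)\le\rho(A)\qquad\text{whenever }RR^\top\preceq A\preceq I.
\end{equation}
Also, $\rho$ is multiplicative over block diagonal matrices. The next lemma says that noise in a single delocalized direction already decorrelates the parity.

\begin{lem}\label{lem:line}
Let $v$ be a unit vector in $\R^m$ with $m\le K$, and let $0<\lambda\le1$.
\begin{enumerate}
\item[(a)] If $\|v\|_1\ge2\log K$, then $\rho(I-\lambda vv^\top)\le C/(\sqrt\lambda\,\|v\|_1)$.
\item[(b)] If $\lambda\le K^{-4}$, then $1-\rho(I-\lambda vv^\top)\ge c\sqrt{\lambda/K}$.
\end{enumerate}
\end{lem}

\begin{proof}
Represent the pair as $(y+\beta v,y-\beta v)$, where $y\sim\cN(0,I-\frac\lambda2vv^\top)$ and $\beta\sim\cN(0,\lambda/2)$ are independent. Then
\[
\rho(I-\lambda vv^\top)=\E\prod_k\sgn(y_k^2-\beta^2v_k^2).
\]

(a) The density of $y$ with respect to $\cN(0,I)$ is $(1-\lambda/2)^{-1/2}\E_te^{it\la v,y\ra}$, where $t\sim\cN(0,\lambda/(2-\lambda))$. For a standard gaussian $X$, let $q(a,s)=\E[\sgn(X^2-a^2)\cos(sX)]$. It follows that
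\[
\rho(I-\lambda vv^\top)\le\sqrt2\,\E_{\beta,t}\prod_k|q(\beta v_k,tv_k)|.
\]
We claim that $|q(a,s)|\le e^{-c|a|}$ for $|a|\le1$ and all $s$. If $|s|\ge1$, then $q^2\le\E\cos^2(sX)\le(1+e^{-2})/2$. If $|s|\le1$, then
\[
q=e^{-s^2/2}-2\E[\cos(sX);|X|<|a|]\in[-0.8,\,1-c|a|].
\]
This proves the claim.

The coordinates with $|v_k|>1/\log K$ contribute at most $\log K$ to $\|v\|_1$. So on the event $|\beta|\le\log K$, the product is at most $\exp(-c|\beta|\|v\|_1/2)$. The complementary event has probability at most $2e^{-\log^2K}$, and $\|v\|_1\le\sqrt K$. Integrating over $\beta$ proves (a).

(b) Let $A_k$ be the event $|y_k|<|\beta v_k|$, and choose $k$ with $|v_k|\ge K^{-1/2}$. The covariance of $y$ lies between $I/2$ and $I$. Thus $\PP(A_k)\ge c\sqrt{\lambda/K}$ and $\PP(A_k\cap A_l)\le C\lambda$ for $l\ne k$. So with probability at least $c\sqrt{\lambda/K}-CK\lambda$, exactly one factor of the product is negative. This proves (b).
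\end{proof}

\begin{proof}[Proof of Proposition~\ref{ppn:par}]
The formula for $\cS$ is immediate. We will use that any $m$-dimensional subspace contains a unit vector with $\|v\|_1\ge\sqrt m$. Indeed, if $\Pi$ is the projection onto it, averaging gives a sign vector $\tau$ with $\|\Pi\tau\|^2\ge m$, and we take $v=\Pi\tau/\|\Pi\tau\|$.

Let $\delta=1-x$ and $\delta_0=K^{-1/4}$. We first show that
\begin{equation}\label{eq:quarter}
|\rho(R)|\le x/4\qquad\text{for every overlap with }\delta\ge\delta_0.
\end{equation}

If $x\le1/(4K)$, then $\|R\|_\op\le1/2$. The parity has no Hermite terms of degree below $K$, so Lemma~\ref{lem:sym} gives $|\rho(R)|\le2^{2-K}x$.

Next suppose $1/(4K)<x\le1/100$. The eigenvectors of $RR^\top$ with eigenvalue at most $1/2$ span a subspace of codimension at most $K/50$. Split the coordinates into ten blocks of size at least $K/11$. For each block, the vectors in this subspace that are supported on the block form a space of dimension at least $K/15$. Choose in it a unit vector $v_i$ with $\|v_i\|_1\ge\sqrt{K/15}$. Then $RR^\top\preceq I-\frac12\sum_iv_iv_i^\top$, and the latter matrix is block diagonal. By \eqref{eq:mono} and Lemma~\ref{lem:line}(a), $|\rho(R)|\le CK^{-5/2}\le x/4$.

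Finally suppose $x>1/100$ and $\delta\ge\delta_0$. At least $\delta K/2$ eigenvalues of $I-RR^\top$ are at least $\delta/2$. So $RR^\top\preceq I-\frac\delta2vv^\top$ for a unit vector with $\|v\|_1\ge\sqrt{\delta K/2}$. The same two estimates give $\rho(R)^2\le C/(\delta\sqrt K)=o_K(1)$. This proves \eqref{eq:quarter}.

For $\delta\ge\delta_0$, Lemma~\ref{lem:ent} and \eqref{eq:quarter} yield
\[
\Phi_\alpha(\nu)\le Kx/4-(1-o_K(1))Kx/2\le-x.
\]
For $0<\delta<\delta_0$, we claim that $d_\pm\ge4\delta\log(e/\delta)$. By \eqref{eq:quarter}, Lemma~\ref{lem:amp} applies with $\theta=1/4$. It gives $d_\pm\ge K^{1/4}\delta/12$, which suffices when $\delta\ge K^{-4}$. For smaller $\delta$, let $v$ be a top unit eigenvector of $I-RR^\top$, so that $RR^\top\preceq I-\delta vv^\top$. By \eqref{eq:mono} and Lemma~\ref{lem:line}(b), $d_\pm\ge c\sqrt{\delta/K}$, which again suffices. Lemma~\ref{lem:top} now gives $\Phi_\alpha(\nu)\le-(K-\alpha)\log2$ for all $0\le\delta<\delta_0$.
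\end{proof}

\section{Conditional first moment}\label{sec:first}

In this section we prove Proposition~\ref{ppn:first}. Let $W\in\{\pm1\}^{K\times N}$ have rows $w_k$, columns $\sigma^i$, and Gram matrix $Q=WW^\top/N$. For $g\sim\cN(0,I_N)$, let
\[
v=Wg/\sqrt N\sim\cN(0,Q),\qquad h=\sum_k\sgn v_k,\qquad\mu_W=\E[\sgn(h)\,g].
\]
By gaussian integration by parts, $\mu_W$ is the expected distributional gradient of $\sgn h$. This gradient is supported on the hyperplanes $w_k^\perp$ and is normal to them. Hence
\begin{equation}\label{eq:mu}
\mu_W=N^{-1/2}\sum_ks_kw_k,\qquad N\|\mu_W\|^2=\sum_i\la s,\sigma^i\ra^2,
\end{equation}
for coefficients $s=s(Q)$ depending only on $Q$. If $w_k$ is parallel to no other row, then
\[
s_k=\sqrt{2/\pi}\ \PP\Big(\sum_{l\ne k}\sgn v_l=0\ \Big|\ v_k=0\Big).
\]

\begin{lem}\label{lem:infl}
Suppose $\|Q-I\|_F\le\log^2K$. Then either $\|\mu_W\|\ge1/2$ for every $W$ with Gram matrix $Q$, or $s_k\ge c/\sqrt K$ for at least $K/2$ indices $k$.
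\end{lem}

\begin{proof}
Let $T=\sum_kv_k$, so $\|T\|^2=\one^\top Q\one$. Suppose first that $\|T\|^2>100K$. By \eqref{eq:decomp}, $\|h-\sqrt{2/\pi}\,T\|\le\sqrt K$. Thus
\[
\sqrt{2/\pi}\,\E[T\sgn h]\ge\E|h|-\sqrt K\ge\tfrac2\pi\|T\|-2\sqrt K.
\]
Since $\E[T\sgn h]\le\|\mu_W\|\|T\|$, this gives $\|\mu_W\|\ge1/2$.

Now suppose $\|T\|^2\le100K$. All but $4\log^4K$ indices $k$ satisfy $\sum_{l\ne k}Q_{kl}^2\le1/4$. Fix such a $k$. Given $v_k=0$, the other coordinates have correlation matrix
\[
\tilde Q_{lm}=\lambda_l\lambda_m(Q_{lm}-Q_{kl}Q_{km}),\qquad\lambda_l=(1-Q_{kl}^2)^{-1/2}.
\]
It satisfies $\|\tilde Q-I\|_F\le\log^3n$. Setting $\lambda_k=0$, we have $\|\lambda-\one\|^2\le2$, so
\[
\one^\top\tilde Q\one\le\lambda^\top Q\lambda\le2\,\one^\top Q\one+4\|Q\|_\op\le CK.
\]
Lemma~\ref{lem:llt} now gives $s_k\ge c/\sqrt K$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{ppn:first}]
The event $\mathcal E=\{\|\sum_{a\le M}g^a\|^2\le2MN\}$ holds with high probability. Fix $W$ with $\mu_W\ne0$, and condition on its storing all $M$ patterns. The patterns are then independent with mean $\mu_W$, and their density is at most twice the gaussian density. So their components along $\mu_W$ are subgaussian with an absolute constant. On $\mathcal E$, these components sum to at most $\sqrt{2MN}$. The conditional probability of $\mathcal E$ is therefore at most
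\[
\exp\Big(-\frac cM\big(M\|\mu_W\|-\sqrt{2MN}\big)_+^2\Big)\le\exp\big(CN-c_2KN\|\mu_W\|^2\big),
\]
for an absolute $c_2>0$. The last bound is trivial if $\mu_W=0$. Hence, with $W$ now uniformly random,
\begin{equation}\label{eq:first}
\E[Z;\mathcal E]\le2^{KN-M}e^{CN}\sum_{Q_0}\E_W\big[e^{-c_2KN\|\mu_W\|^2};\,Q=Q_0\big].
\end{equation}
There are at most $(N+1)^{K^2}$ possible $Q_0$. We show that each summand is at most $(C/\sqrt K)^N$. Let $\sigma$ be uniform in $\{\pm1\}^K$.

Suppose first that $\|Q_0-I\|_F>\log^2K$. The matrix $A=(Q_0-I)/\|Q_0-I\|_F$ has zero diagonal and $\|A\|_F=1$. So the Hanson--Wright inequality \cite[Theorem 6.2.1]{Ver18} gives $\E e^{c\,\sigma^\top A\sigma}\le2$. If $Q=Q_0$, then $\sum_i\la\sigma^i,A\sigma^i\ra=N\|Q_0-I\|_F$. By Markov's inequality,
\[
\PP_W(Q=Q_0)\le(2e^{-c\log^2K})^N\le K^{-N}.
\]

Otherwise Lemma~\ref{lem:infl} applies. In its first alternative the summand is at most $e^{-c_2KN/4}$. In the second, fix $s=s(Q_0)$ and drop the restriction $Q=Q_0$. By \eqref{eq:mu}, the summand is at most
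\[
\big(\E e^{-c_2K\la s,\sigma\ra^2}\big)^N.
\]
The Erd\H os--Littlewood--Offord inequality \cite{Erd45} says that $\la s,\sigma\ra$ lies in any given interval of length $c/\sqrt K$ with probability $O(K^{-1/2})$. Summing over a partition of $\R$ into such intervals gives $\E e^{-c_2K\la s,\sigma\ra^2}\le C/\sqrt K$.

Thus \eqref{eq:first} is at most $2^{(K-\frac12\log_2K-\alpha+C)N}$ for large $N$. Markov's inequality completes the proof, after increasing $C$.
\end{proof}

\appendix
\section{Deferred proofs}\label{app}

Both proofs use the following standard variance bound. Let $u$ be a standard gaussian vector, and let $\Pi_j$ be orthogonal projections with $\sum_j\Pi_j\preceq\kappa I$. Then for square-integrable functions $\phi_j$,
\begin{equation}\label{eq:var}
\Var\sum_j\phi_j(\Pi_ju)\le\kappa\sum_j\Var\phi_j(\Pi_ju).
\end{equation}
Indeed, for $r\ge1$ the degree $r$ Hermite coefficient of the $j$-th term lies in the range of the projection $\Pi_j^{\otimes r}$, and these projections also sum to at most $\kappa I$.

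\subsection{Central limit theorem}

The argument is the gaussian form of Stein's method, as in \cite{Cha09}.

\begin{proof}[Proof of Lemma~\ref{lem:clt}]
Let $\eps=n^{-1/7}$. Take a smooth odd $\psi:\R\to[-1,1]$ that equals $\sgn$ outside $[-\eps,\eps]$, with $|\psi'|\le C/\eps$ and $|\psi''|\le C/\eps^2$. Define $\tilde H$ like $H$, with $\psi$ in place of $\sgn$. By \eqref{eq:var}, $\E\|H-\tilde H\|^2\le C\kappa\eps$. So the covariances of $H$ and $\tilde H$ differ by $O(\kappa\sqrt\eps)$.

For a standard gaussian $X$, let
\[
\zeta(t)=\int_0^1\E\psi'(\lambda t+\sqrt{1-\lambda^2}X)\,d\lambda.
\]
Then $t\zeta(t)-\zeta'(t)=\psi(t)$, $|\zeta|\le C/\eps$, and $|\zeta'|\le C/\eps^2$. For a test function $\varphi$, integration by parts gives
\[
\E[\tilde H_j\varphi(\tilde H)]=\sum_{j'}\E[\tau_{jj'}\partial_{j'}\varphi(\tilde H)],\qquad
\tau_{jj'}=\frac1n\sum_{i\in A_j,\,l\in A_{j'}}Q_{il}\zeta(v_i)\psi'(v_l).
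\]
In particular $\E\tau_{jj'}=\E\tilde H_j\tilde H_{j'}$. The gradient of $\tau_{jj'}$ in $v$ has norm at most $C\kappa\eps^{-3}n^{-1/2}$. The gaussian Poincar\'e inequality then gives $\Var\tau_{jj'}\le C\kappa^3\eps^{-6}/n$.

Take $G$ independent of $v$, and let $G_t=\sqrt t\,\tilde H+\sqrt{1-t}\,G$. Then
\[
\Big|\frac d{dt}\E\phi(G_t)\Big|=\frac12\Big|\sum_{j,j'}\E\big[(\tau_{jj'}-\E H_jH_{j'})\,\partial_j\partial_{j'}\phi(G_t)\big]\Big|\le CB\kappa^{3/2}\big(\eps^{-3}n^{-1/2}+\sqrt\eps\big).
\]
Integrate over $t$, and add the error $CB\sqrt{\kappa\eps}$ from replacing $H$ by $\tilde H$.
\end{proof}

\subsection{Local limit theorem}

\begin{proof}[Proof of Lemma~\ref{lem:llt}]
Let $\ell=\log^3n$ and $h=\sum_k\sgn v_k$. Then $\|Q\|_\op\le1+\ell$. By \eqref{eq:decomp}, $\Var h$ is within constant factors of $n+\one^\top Q\one$, which lies in $[n,3\ell n]$. We claim that for an absolute constant $C_1$,
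\begin{equation}\label{eq:decay}
|\E e^{i\omega h}|\le\exp(-\omega^2n/\ell^{C_1})+\ell^{C_1}/n\qquad\text{for }|\omega|\le\pi/2.
\end{equation}
Assume this for the moment. Since $h$ is even, $\PP(h=0)=\frac1\pi\int_{-\pi/2}^{\pi/2}\E\cos(\omega h)\,d\omega$. For $|\omega|\le\ell^{C_1+1}/\sqrt n$, Lemma~\ref{lem:clt} shows that the integrand is $\exp(-\omega^2\Var h/2)+O(\ell^{O(1)}n^{-1/14})$. On the remaining range we use \eqref{eq:decay}. This gives
\[
\PP(h=0)=\sqrt{\frac{2}{\pi\Var h}}+O(n^{-1/2-1/15}),
\]
which implies the lemma.

To prove \eqref{eq:decay}, we extract independent noise on disjoint blocks of coordinates. Let $b=\lfloor4\ell^2\rfloor+1$. The eigenvectors of $Q$ with eigenvalue below $1/2$ span a space $E$ of dimension less than $b$. At most $4b^2\ell^2$ indices are involved in an off-diagonal entry of $Q$ of absolute value above $1/(2b)$. From the other indices, form $m=\lfloor n/(2b)\rfloor$ disjoint blocks of size $b$. The restriction of $Q$ to each block has eigenvalues in $[1/2,3/2]$.

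Choose a unit vector $e_j\perp E$ supported on block $j$. Then $Q\succeq\frac12\sum_je_je_j^\top$, so we may write
\[
v=v'+\tfrac12\sum_jX_je_j.
\]
Here the $X_j$ are independent standard gaussians, and $v'$ is an independent gaussian vector with covariance between $Q/2$ and $Q$. Given $v'$, the contributions $h_j$ of the blocks to $h$ are independent, and the rest of $h$ is constant.

In block $j$, pick a coordinate $k$ with $|e_j(k)|\ge b^{-1/2}$. It changes sign at $X_j=X_j^\ast:=-2v_k'/e_j(k)$. Call the block \emph{good} if $|X_j^\ast|\le1$ and every other coordinate $l$ of the block satisfies
\[
|v_l'+X_j^\ast e_j(l)/2|>1/(4b).
\]
The first condition has probability at least $cb^{-1/2}$. Given $v_k'$, each $v_l'$ has variance at least $1/4$. So by a union bound, the second condition then has probability at least $1/2$.

The covariance of $v'$ on each block is at least $I/4$. Hence \eqref{eq:var} applies to functions of the blocks of $v'$, with $\kappa=4\|Q\|_\op$. By Chebyshev's inequality, at least $cmb^{-1/2}$ blocks are good, except with probability $\ell^{O(1)}/n$.

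In a good block, only coordinate $k$ changes sign as $X_j$ ranges within $1/(4b)$ of $X_j^\ast$. So $h_j$ takes two values that differ by $2$, each with probability at least $c/b$. It follows that $|\E[e^{i\omega h_j}\mid v']|\le1-(c/b)\sin^2\omega$. Multiplying over the good blocks proves \eqref{eq:decay}.
\end{proof}

\end{document}
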